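\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}

\title{Saturation and Self-Sustained Discharge\\ of an Ionized Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Morrow model of a Townsend discharge between smooth electrodes of arbitrary shape, in dimension at most three, with no restriction on the voltage or on the size of the initial densities. We first prove that weak solutions exist for all time. Secondly, we prove that the avalanche always saturates: the densities eventually lie below a bound that does not depend on the initial data, although the model has no recombination. Thirdly, at every voltage with negative stability index, any nonzero initial electron density produces a discharge that never goes out. The saturation comes from a high-density limit, in which the applied voltage disappears and the plasma obeys an ambipolar diffusion equation.
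\end{abstract}

\begin{description}
\item[{\it Keywords:}] plasma, sparking voltage, global existence, absorbing set, persistence, quasi-neutral limit
\item[{\it 2020 Mathematics Subject Classification:}] 35M33, 35B40, 35B45, 35B25, 76X05
\end{description}

\section{Introduction}

A gas placed between two electrodes is an insulator at low voltage. At a higher voltage its few free electrons become fast enough to ionize neutral molecules, and the charged particles multiply. This avalanche is the Townsend discharge; see \cite{Ra}. Physically, sparking means that a discharge starts and then maintains itself without any outside supply of electrons. That is a statement about large solutions over infinite time, and it is the subject of this paper.

We use the model of Morrow \cite{Mo}, which was derived by Degond and Lucquin-Desreux \cite{DL}, in the form studied by Strauss and Suzuki \cite{SS3}. The gas fills a bounded domain $\Om$ whose boundary consists of an anode $\cA$ and a cathode $\cC$. The ion density $\rho_i$, the electron density $\rho_e$ and the electrostatic potential $-\Phi$ satisfy
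\begin{subequations}\label{model}
\begin{gather}
\partial_t\rho_i+k_i\nabla\cdot(\rho_i\nabla\Phi)=k_eh(|\nabla\Phi|)\rho_e,\\
\partial_t\rho_e-k_e\nabla\cdot(\nabla\rho_e+\rho_e\nabla\Phi)=k_eh(|\nabla\Phi|)\rho_e,\\
\Delta\Phi=\rho_i-\rho_e,
\end{gather}
where $h(s)=ase^{-b/s}$ and $a,b,k_i,k_e$ are positive constants. The ions only drift, while the electrons also diffuse. The right sides describe the creation of pairs by electron impact. With $\nu$ the outer unit normal and $\la$ the voltage, the boundary conditions are
\begin{gather}
\Phi=0\ \text{ on }\cA,\qquad \Phi=\la\ \text{ on }\cC,\qquad \rho_e=0\ \text{ on }\partial\Om,\\
\rho_i=0\ \text{ at the points of $\partial\Om$ where }\partial_\nu\Phi<0.\label{noinflow}
\end{gather}
\end{subequations}
Condition \eqref{noinflow} says that the electrodes emit no ions. For a dilute plasma $\partial_\nu\Phi$ is negative on $\cA$ and positive on $\cC$, so that \eqref{noinflow} is exactly the condition $\rho_i|_\cA=0$ of \cite{SS3}. A large space charge can reverse the field at an electrode, and then the condition has to follow the direction of the drift.

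The mathematical study of this model began with the local existence theorem of Suzuki and Tani \cite{ST1}. In \cite{ST2} they showed that between parallel plates the non-ionized state loses stability at a sparking voltage. Strauss and Suzuki constructed global curves of steady states for plates \cite{SS1}, and included secondary emission in \cite{SS2,SS4}. In \cite{SS3} they treated annular regions in which the vacuum field does not vanish. They introduced a stability index $\kappa(\la)$, and proved that small solutions decay if $\kappa(\la)>0$ and leave a neighborhood of zero if $\kappa(\la)<0$. As far as we know, all previous results on the evolution are local in time or confined to a neighborhood of the non-ionized state, even for plates. The closest large-data theorem is due to He \cite{He}. It concerns the related model of \cite{GHL}, in which both species diffuse and are injected at the electrodes. He proves global existence when the two diffusivities are equal, with bounds that grow in time.

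So three basic questions about \eqref{model} have remained open. Does the solution survive once the instability has made it large? Does the avalanche stop growing? Does the discharge go on forever? We answer all three affirmatively, for electrodes of any shape.

The second question is the hardest. The model has neither recombination nor an external resistor. If the applied field penetrated a dense plasma, the ionization could exceed the loss to the electrodes by a fixed factor at every density. We show that it does not penetrate. The conductivity of a dense plasma vanishes linearly at an absorbing electrode, so the resistance of the boundary layer diverges logarithmically. Consequently the current is negligible compared with the density. The only field left inside is the ambipolar one, which vanishes where the density is largest and so cannot make the maximum grow.

To prove this we need a quasi-neutral limit in the presence of absorbing walls. Its formal description is classical in physics \cite{AR,Ra}. Rigorous quasi-neutral limits for two diffusing species without impact ionization were obtained by entropy methods in \cite{GLMS} for insulating boundaries and in \cite{JP} for mixed boundary conditions. Several of our tools are borrowed. The combination of entropy, electrostatic energy and the coercive term $(\rho_i+\rho_e)(\rho_i-\rho_e)^2$ comes from semiconductor theory \cite{GG}; see also \cite{CIL}. The idea of modulating an energy is Brenier's \cite{Br}, and the Joule heating is used to control the Townsend source in \cite{He}. The final step of the persistence proof is standard in population dynamics \cite{SmT}. The new ingredients are an entropy adapted to the sheath at the electrodes, and the proof that the current vanishes in the limit, with no pointwise control of the densities.

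\section{Main results}

\subsection{Setting and notation}

Throughout, $\Om\subset\mathbb R^d$ is bounded, connected and smooth, and $d\in\{1,2,3\}$. The sets $\cA$ and $\cC$ are disjoint nonempty unions of components of $\partial\Om$, and $\cA\cup\cC=\partial\Om$. There is no other geometric assumption. We write $\Phi=V+\la H$, where $H$ is harmonic with $H|_\cA=0$ and $H|_\cC=1$. We rescale time so that $k_e=1$, and put
\begin{gather*}
k=k_i/k_e,\qquad \theta=\frac1{1+k},\qquad p=\rho_i,\qquad n=\rho_e,\qquad q=p-n,\\
E=\nabla\Phi,\qquad f=h(|E|)n,\qquad \sigma=kp+n,\qquad j=\sigma E+\nabla n .
\end{gather*}
Thus $\sigma$ is the conductivity and $j$ is the current. The equations become
\begin{equation}\label{sys}
\partial_tp+k\nabla\cdot(pE)=f,\qquad \partial_tn-\nabla\cdot(\nabla n+nE)=f,\qquad \Delta V=q,\quad V|_{\partial\Om}=0 .
\end{equation}

\noindent{\bf Notation.} The norm of $L^r(\Om)$ is $\|\cdot\|_r$, and $\|\cdot\|=\|\cdot\|_2$. We set $\Om_T=(0,T)\times\Om$. A single integral sign without a domain means integration over $\Om$, and a double one means integration over $\Om_T$. We fix an arbitrary $\Lambda>0$ and assume $0\le\la\le\Lambda$. Unless we say otherwise, the positive constants $c,C$ depend only on $\Om,\cA,a,b,k,\Lambda$ and on their subscripts. We denote by $y$ the first Dirichlet eigenfunction of $-\Delta$, with $y>0$ and $\max y=1$. It is comparable to $\dist(x,\partial\Om)$, so Hardy's inequality $\|v/y\|\le C\|\nabla v\|$ holds on $H^1_0(\Om)$. We measure the size of a solution by
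\[
\cN(t)=\|p(t)\|+\|n(t)\|+\|\nabla V(t)\|^2 .
\]

\begin{defn}\label{def}
A {\it solution} on $[0,T]$ is a pair of bounded nonnegative functions $p,n\in C([0,T];L^2(\Om))$, with $n\in L^2(0,T;H^1_0(\Om))$, that satisfies \eqref{sys} in the sense of distributions in $\Om_T$, as well as
\begin{equation}\label{out}
\iint p\,(\partial_t\varphi+kE\cdot\nabla\varphi)+f\varphi\ \ge 0
\end{equation}
for every nonnegative $\varphi\in C^1(\overline{\Om_T})$ that vanishes at $t=0$ and $t=T$. A {\it global solution} is a solution on $[0,T]$ for every $T$.
\end{defn}

For smooth solutions the left side of \eqref{out} equals $k\int_0^T\int_{\partial\Om}pE\cdot\nu\,\varphi$, so \eqref{out} is the weak form of \eqref{noinflow}. In particular, the time-dependent and the nonnegative stationary solutions constructed in \cite{SS3} are solutions in this sense. By elliptic regularity, every solution has $E\in C([0,T];W^{1,r}(\Om))$ for all $r<\infty$. Hence $E$ is continuous on $\overline{\Om_T}$.

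\subsection{Large solutions}

\begin{thm}[Global existence]\label{thm1}
For every voltage and all nonnegative $p_0,n_0\in L^\infty(\Om)$ there is a global solution with these initial data. Every solution on a finite interval extends to a global one.
\end{thm}

\begin{thm}[Saturation]\label{thm2}
There are positive constants $C,\gamma,K$, depending only on $\Om,\cA,a,b,k,\Lambda$, such that every global solution with $0\le\la\le\Lambda$ satisfies
\begin{gather}
\cN(t)\le C\big(1+e^{-\gamma t}\cN(0)\big)\quad\text{for }t\ge0,\label{abs1}\\
\|p(t)\|_\infty+\|n(t)\|_\infty\le K\quad\text{for }t\ge C\log(2+\cN(0)).\label{abs2}
\end{gather}
\end{thm}

As in \cite{SS3}, the {\it stability index} $\kappa(\la)$ is the lowest Dirichlet eigenvalue of
\[
A=-\Delta-h(\la|\nabla H|)+\tfrac14\la^2|\nabla H|^2 .
\]
For any $\Om$ and any $\la>0$ it is negative if $a$ is large enough. It becomes negative as $\la$ crosses the sparking voltage $\la^*$ of \cite{SS3}. Its sign decides whether every seed of electrons ignites a permanent discharge.

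\begin{thm}[Self-sustained discharge]\label{thm3}
Let $\kappa(\la)<0$. There is $\ve>0$, which depends on $\la$ but not on the solution, such that every global solution with $n_0\not\equiv0$ satisfies
\[
\ve\,\dist(x,\partial\Om)\le n(t,x)\le\ve^{-1}\dist(x,\partial\Om)
\]
for all $x\in\Om$ and all sufficiently large $t$.
\end{thm}

In particular, the electron flux $-\partial_\nu n$ eventually stays above $\ve$ at every point of both electrodes. For the opposite sign we have the following counterpart of \cite[Theorem 2.1]{SS3} in our general setting.

\begin{pro}[Extinction]\label{pro1}
Let $\kappa(\la)>0$. If $\|p_0\|_\infty+\|n_0\|_\infty$ is small enough, then every global solution with these data satisfies $\|n(t)\|_\infty\le Ce^{-ct}$ and $\|p(t)\|_\infty\le C/(1+t)$. Here the constants depend on $\la$.
\end{pro}

We do not prove uniqueness in the class of Definition \ref{def}. The ion density can become discontinuous when the field reverses at an electrode. For this reason all the estimates are proved for {\it every} solution. Nor do we claim that the discharge converges to a steady state.

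For an annulus or a spherical shell, \cite[Theorem 2.6]{SS3} provides a continuous curve of positive radial steady states that starts at $\la^*$. Either it returns to the non-ionized state at another voltage, or the densities are unbounded along it. Applying \eqref{abs2} to stationary solutions, we immediately obtain more information on the second case.

\begin{cor}\label{cor}
Every stationary solution with $\la\le\Lambda$ satisfies $\|p\|_\infty+\|n\|_\infty\le K$. If the densities are unbounded along the curve of \cite[Theorem 2.6]{SS3}, then so is the voltage, and the curve contains a positive steady state for every $\la>\la^*$.
\end{cor}

\subsection{Dense plasma}

Theorem \ref{thm2} will be deduced from a description of the plasma at high density. The limit problem is
\begin{equation}\label{amb}
\partial_t\rho=k\theta\,\Delta\rho+\Gamma(\rho,\nabla\rho),\qquad \rho|_{\partial\Om}=0,\qquad \rho(0)=\rho_0\ge0,
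\end{equation}
where
\[
\Gamma(\rho,v)=a\theta|v|\exp\Big(-\frac{b\rho}{\theta|v|}\Big),\qquad \Gamma(\rho,0)=0 .
\]
Thus $\Gamma(\rho,v)=\rho\,h(\theta|v|/\rho)$ if $\rho>0$. The function $\Gamma$ is Lipschitz on $[0,\infty)\times\mathbb R^d$. Therefore \eqref{amb} has at most one nonnegative solution in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$.

\begin{thm}[Ambipolar limit]\label{thm4}
Consider a sequence of solutions on $[0,T]$, indexed by numbers $N\to\infty$, with arbitrary voltages in $[0,\Lambda]$. Suppose that $\cN(0)/N$ is bounded and that $n(0)/N\rightharpoonup\rho_0$ in $L^2(\Om)$. Then
\[
\frac pN,\ \frac nN\to\rho\ \text{ in }L^2(\Om_T),\qquad \frac jN\to0\ \text{ in }L^1(\Om_T),\qquad \frac{\|\nabla V\|^2}N\to0\ \text{ in }L^1(0,T),
\]
where $\rho$ is the solution of \eqref{amb}.
\end{thm}

The essential point is that $\la$ does not occur in \eqref{amb}.

The rest of the paper is arranged as follows. Section \ref{S3} contains the local theory. In Section \ref{S4} we prove the entropy estimate and deduce Theorem \ref{thm1}. Section \ref{S5} is devoted to Theorem \ref{thm4}. In Section \ref{S6} we prove Theorems \ref{thm2} and \ref{thm3} and Proposition \ref{pro1}.

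\section{Local theory}\label{S3}

\subsection{Transport equation}

Differential inequalities in time are understood in the sense of distributions. They always concern continuous functions, so they may be integrated between any two times.

\begin{lem}\label{transport}
Let $E\in C(\overline{\Om_T})\cap L^\infty(0,T;H^1(\Om))$. Let $q=\nabla\cdot E$, $f\ge0$ and $p_0\ge0$ be bounded. Then there is a unique bounded nonnegative $p\in C([0,T];L^2(\Om))$ with $p(0)=p_0$ that satisfies $\partial_tp+k\nabla\cdot(pE)=f$ and \eqref{out}. It obeys
\begin{equation}\label{pmax}
\|p(t)\|_\infty\le(\|p_0\|_\infty+t\sup f)\,e^{kt\sup|q|}.
\end{equation}
Moreover, let $\beta(t,x,s)$ be of class $C^1$, with $\beta(t,x,0)=0$ and with $\beta\ge0$ for $x\in\partial\Om$. Then
\begin{equation}\label{chain}
\frac d{dt}\int\beta(t,x,p)\le\int\partial_t\beta+\beta_sf+kE\cdot\nabla_x\beta-kq\,(p\beta_s-\beta),
\end{equation}
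where $\beta$ and its partial derivatives are evaluated at $s=p$.
\end{lem}

\begin{proof}
Add $\ve\Delta p$ to the right side of the equation and impose $p=0$ on $\partial\Om$. By the maximum principle the solution is nonnegative and satisfies \eqref{pmax}. Its outer normal derivative is nonpositive, so \eqref{out} holds for smooth $\varphi$ with the additional term $\ve p\Delta\varphi$. A weak-$*$ limit as $\ve\to0$ satisfies the equation, the initial condition, \eqref{out} and \eqref{pmax}.

By the commutator lemma of DiPerna and Lions \cite{DiL}, every bounded distributional solution belongs to $C([0,T];L^2(\Om))$ and obeys the chain rule inside $\Om_T$. That is, $\partial_t[\beta]+k\nabla\cdot(\beta E)$ equals the integrand on the right side of \eqref{chain}.

It remains to treat the boundary. Let $\chi_\eta=\min(y/\eta,1)$. Testing the equation with $\varphi\chi_\eta$ and using \eqref{out}, we find
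\[
\lim_{\eta\to0}\frac1\eta\iint_{\{y<\eta\}}\varphi\,pE\cdot\nabla y\le0 .
\]
We choose $\varphi$ supported in the relatively open set $\{E\cdot\nabla y>0\}$, and equal to one where $E\cdot\nabla y\ge\alpha$ and $\alpha\le t\le T-\alpha$. Since $\alpha>0$ is arbitrary and $p$ is bounded, we get
\begin{equation}\label{trace}
\lim_{\eta\to0}\frac1\eta\iint_{\{y<\eta\}}p\,(E\cdot\nabla y)_+=0 .
\end{equation}
The assumptions on $\beta$ give $-Cy\le\beta\le Cp$. Hence $\beta E\cdot\nabla y\le Cp(E\cdot\nabla y)_++Cy$. Testing the interior chain rule with $\chi_\eta$ and using \eqref{trace}, we obtain \eqref{chain}.

If $p$ and $\tilde p$ are two solutions, then $(p-\tilde p)^2\le C(p+\tilde p)$. So the same argument gives $\frac d{dt}\|p-\tilde p\|^2\le C\|p-\tilde p\|^2$, which proves uniqueness.
\end{proof}

\subsection{Pointwise bounds}

The next lemma expresses the mutual repulsion of the ions.

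\begin{lem}\label{ion}
If a solution satisfies $n\le M$ and $f\le M'$ on $[t_0,t_1]$, then on this interval
\[
\|p(t)\|_\infty\le P(t):=M+\sqrt{M'/k}+\frac{P_0}{1+kP_0(t-t_0)},\qquad P_0=\|p(t_0)\|_\infty .
\]
\end{lem}

\begin{proof}
We have $P'+kP(P-M)\ge M'$. Take $\beta=(s-P(t))_+^2$ in \eqref{chain}. The integrand on the right side is $2(p-P)_+(f-P'-kqp)+kq\beta$. Where $p>P$ we have $qp\ge(p-M)p\ge P(P-M)$. So the integrand is at most $kq\beta$, and Gr\"onwall's inequality gives $\beta=0$.
\end{proof}

For the electrons we use the standard boundedness theory of linear parabolic equations \cite[Chapter III]{LSU}. Since $d\le3$ and $h(s)\le as$, a bound $\|E(t)\|_6\le L$ for $t\ge t_0$ implies
\begin{equation}\label{smooth}
\|n(t)\|_\infty\le C_L\|n(t_0)\|_\infty\quad(t_0\le t\le t_0+1),\qquad
\|n(t)\|_\infty\le C_L\|n(t-1)\|\quad(t\ge t_0+1).
\end{equation}

\begin{lem}\label{Linf}
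Let a solution satisfy $\|p\|+\|n\|\le L$ on $[t_0,t_1]$. Then $p+n$ is bounded on $[t_0,t_1]\times\Om$ by a constant that depends only on $L$ and $\|(p+n)(t_0)\|_\infty$. For $t\ge t_0+3$ the constant can be taken to depend only on $L$.
\end{lem}

\begin{proof}
Elliptic regularity gives $\|E\|_6\le C_L$. So \eqref{smooth} gives a bound $n\le M$, where $M$ depends only on $L$ if $t\ge t_0+1$. Taking $\beta=s^4$ in \eqref{chain}, we get
\[
\frac d{dt}\int p^4\le-3k\int p^5+3kM\int p^4+4aM\int|E|p^3\le-c\Big(\int p^4\Big)^{5/4}+C_{L,M}.
\]
This bounds $\|p\|_4$, and for $t\ge t_0+2$ the bound depends only on $L$. Since $W^{1,4}\subset L^\infty$, we obtain corresponding bounds for $E$ and $f$. Now we apply Lemma \ref{ion}.
\end{proof}

\begin{lem}\label{local}
If $0\le p_0,n_0\le M$, there is a solution on $[0,\tau]$, where $\tau>0$ depends on the data only through $M$.
\end{lem}

\begin{proof}
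Let $\mathcal K$ be the closed convex set of all $\Phi\in C([0,\tau];C^1(\overline\Om))$ with $\Phi=\la H$ on $\partial\Om$ and $|\Delta\Phi|\le2M$. Given $\Phi\in\mathcal K$, put $E=\nabla\Phi$ and solve the linear Dirichlet problem for $n$. Next solve for $p$ by Lemma \ref{transport}. Finally let $\tilde\Phi$ solve $\Delta\tilde\Phi=p-n$ with the boundary values $\la H$.

The maximum principle and \eqref{pmax} give $0\le p,n\le2M$ if $\tau$ is small. Hence $\tilde\Phi\in\mathcal K$. The derivative $\partial_t(p-n)$ is bounded in $L^2(0,\tau;H^{-1})$, so the functions $\tilde\Phi$ lie in a compact subset of $\mathcal K$. If $\Phi_l\to\Phi$ in $\mathcal K$, then every weak-$*$ limit of the corresponding densities solves the two linear problems for $\Phi$, including \eqref{out}. By uniqueness for these problems, the map $\Phi\mapsto\tilde\Phi$ is continuous. Schauder's theorem provides a fixed point.
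\end{proof}

\section{Entropy estimate and global existence}\label{S4}

\subsection{Sheath variables}

Let $N\ge1$ be an upper bound for the $L^2$ norms of the densities. Near an electrode one expects $n\approx p\approx Ny$ and $E\approx-\theta\nabla\log y$. This approximation breaks down in a sheath of thickness $N^{-1/3}$, where the charge $y^{-2}$ is as large as the density. We therefore define
\[
\delta=N^{-1/3},\qquad w=y+\delta,\qquad \ell=\log\frac w\delta,\qquad \xi=\nabla\ell=\frac{\nabla y}w,\qquad m=\frac1{w^2}.
\]
Then $\ell\ge0$ vanishes on $\partial\Om$, and $\frac14\le m\le N\delta$. Moreover,
\begin{equation}\label{weights}
\begin{gathered}
\nabla m=-2m\xi,\qquad \nabla\cdot\xi+|\xi|^2=\frac{\Delta y}w\le0,\qquad |\xi|^2+|\nabla\cdot\xi|\le Cm,\\
\int m\le CN^{1/3},\qquad \int m^2\le CN .
\end{gathered}
\end{equation}
We measure the deviation from the expected profile by
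\[
F=\nabla(V+\theta\ell),\qquad z=\nabla\log\frac u{w},\qquad\text{where }u=n+m .
\]
Thus $E=F-\theta\xi+\la\nabla H$. It follows that
\begin{gather}
|E|\le|F|+C\sqrt m,\qquad f\le C\big(n|F|+n/y\big),\label{Ef}\\
\nabla n-n\xi=uz+3m\xi .\label{zid}
\end{gather}
Since $\theta\sigma=n+k\theta q$, the current can be written as
\begin{equation}\label{jid}
j=\sigma F+Y,\qquad Y=\nabla n-n\xi-k\theta q\xi+\la\sigma\nabla H .
\end{equation}
We will often use $|q|\le C\sigma$. The dissipation is
\[
\cD=\int\sigma|F|^2+u|z|^2+q^2+\frac1N\Big(|\nabla n|^2+(p+n)q^2\Big).
\]

\begin{pro}\label{entropy}
There are constants $N_0$ and $C$ with the following property. Let $N\ge N_0$. If a solution satisfies $\|p\|+\|n\|\le N$ on $[t_0,t_1]$ and $\|\nabla V(t_0)\|^2\le N$, then
\[
\sup_{[t_0,t_1]}\|\nabla V\|^2+\int_{t_0}^{t_1}\cD\,dt\le CN(1+t_1-t_0).
\]
\end{pro}

The unmodulated Joule heating $\int\sigma|E|^2$ is expected to be of order $N\log N$. The absence of the logarithm in Proposition \ref{entropy} is what makes Section \ref{S5} possible.

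\subsection{Proof of Proposition \ref{entropy}}

We combine three inequalities. In them $\alpha\in(0,1)$ is arbitrary.

\medskip
{\it First we estimate the entropy.} For $s\ge0$ define
\[
S(x,s)=(s+m)\log\Big(1+\frac sm\Big)-s-3s\ell,\qquad G(x,s)=s-m\log\Big(1+\frac sm\Big).
\]
We often suppress the argument $x$. Direct computation gives
\begin{equation}\label{Sid}
S_s=\log\frac{s+m}{Nw},\qquad sS_s-S=G,\qquad \nabla_xS=(2G-3s)\xi,\qquad G_s=\frac s{s+m}.
\end{equation}
Let $\cS=\int S(n)+k^{-1}S(p)$ and $\omega=(S_s(n))_++k^{-1}(S_s(p))_+$. We have
\[
\omega\le C\log\Big(1+\frac{p+n}N\Big)+C\log\frac1y,\qquad\text{so that}\qquad\|\omega\|_4\le C .
\]
Also $S=(s+m)S_s-s+3m\ell$ and $(s+m)S_s\ge-Nw$. Hence
\begin{equation}\label{Sbd}
|\cS|\le CN .
\end{equation}

Since $S(x,0)=0$ and $S\ge0$ on $\partial\Om$, we may use $\beta=S$ in \eqref{chain}. This gives
\[
\frac1k\frac d{dt}\int S(p)\le\int\frac1kfS_s(p)-qG(p)+E\cdot\xi\,\big(2G(p)-3p\big).
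\]
The function $S_s(x,n)$ belongs to $H^1_0$ and its gradient is $z$. By \eqref{Sid},
\[
nz=\nabla[G(x,n)]+(2G(n)-3n)\xi .
\]
Testing the electron equation with $S_s(x,n)$, we therefore get
\[
\frac d{dt}\int S(n)=\int fS_s(n)-\nabla n\cdot z+qG(n)-E\cdot\xi\,\big(2G(n)-3n\big).
\]
We add these two relations. Because $0\le G_s\le1$, we have $|2G(p)-2G(n)-3q|\le3|q|$. Thus
\begin{equation}\label{S1}
\cS'+\int\nabla n\cdot z+\int q\big(G(p)-G(n)\big)\le\int f\omega+3\int|q||E||\xi| .
\end{equation}

Consider the left side of \eqref{S1}. Using \eqref{zid} twice, we find
\[
\nabla n\cdot z=u|z|^2+2m\,\xi\cdot z+\big(\xi\cdot\nabla n-n|\xi|^2\big)-3m|\xi|^2 .
\]
The integral of the term in parentheses is $-\int n(\nabla\cdot\xi+|\xi|^2)\ge0$. Also $2m|\xi||z|\le\frac12u|z|^2+2m|\xi|^2$. Hence $\int\nabla n\cdot z\ge\frac12\int u|z|^2-CN$. Next, $G_s$ is increasing in $s$ and is at least $\frac12$ for $s\ge m$. Therefore
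\[
q\big(G(p)-G(n)\big)\ge\tfrac12|q|(|q|-m)\ge\tfrac14q^2-\tfrac14m^2 .
\]

Consider the right side of \eqref{S1}. By \eqref{Ef} and Hardy's inequality,
\begin{gather*}
3|q||E||\xi|\le\tfrac\alpha2\sigma|F|^2+C_\alpha m|q|,\\
\int f\omega\le\frac\alpha2\int\sigma|F|^2+C_\alpha\|n\|\|\omega\|_4^2+C\|\nabla n\|\|\omega\| .
\end{gather*}
We arrive at
\begin{equation}\label{I}
\cS'+\frac12\int u|z|^2+\frac14\int q^2\le\alpha\int\sigma|F|^2+C_\alpha\Big(\int m|q|+N+\|\nabla n\|\Big).
\end{equation}

\medskip
{\it Next we estimate the field.} The source cancels in the equation for the charge, which is $\partial_tq+\nabla\cdot j=0$. We test it with $V+\theta\ell\in H^1_0$ and use \eqref{jid} to obtain
\[
\frac12\frac d{dt}\|F\|^2+\int\sigma|F|^2=-\int Y\cdot F .
\]
The dissipation does not control $F$ where the densities are small. So we separate that region by means of $n^\flat=\min(n,m)\in H^1_0$. By \eqref{zid} and $\nabla m-m\xi=-3m\xi$,
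\[
Y=\nabla n^\flat+Y',\qquad Y'=-n^\flat\xi+\mathbf 1_{\{n>m\}}(uz+6m\xi)-k\theta q\xi+\la\sigma\nabla H .
\]
An integration by parts gives
\[
-\int\nabla n^\flat\cdot F=\int n^\flat(q+\theta\nabla\cdot\xi)\le\int m|q|+CN .
\]
We have $n^\flat\le\sqrt{nm}$, while $m\le\sqrt{nm}$ and $u\le2n$ on $\{n>m\}$. Consequently
\[
|Y'|^2\le C\sigma\big(m^2+u|z|^2+m|q|+\sigma\big).
\]
Young's inequality now yields
\begin{equation}\label{II}
\frac12\frac d{dt}\|F\|^2+\frac12\int\sigma|F|^2\le C_1\int u|z|^2+C\Big(\int m|q|+N\Big).
\end{equation}

\medskip
{\it Finally we estimate the densities in $L^2$.} Let $\cL=\frac12\int n^2+k^{-1}p^2$. We test the electron equation with $n$ and take $\beta=s^2/2$ in \eqref{chain}. The result is
\begin{equation}\label{L2}
\cL'+\|\nabla n\|^2+\frac12\int(p+n)q^2\le\int f\,(n+k^{-1}p).
\end{equation}
We use \eqref{Ef}, the bound $p\le n+|q|$ and Hardy's inequality. The right side of \eqref{L2} is then at most
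\[
\alpha N\int\sigma|F|^2+\frac{C_\alpha}N\int(n^3+nq^2)+CN\|\nabla n\| .
\]
Since $d\le3$, we have $\int n^3\le CN^{3/2}\|\nabla n\|^{3/2}$. So there is $N_\alpha$ such that, for $N\ge N_\alpha$,
\begin{equation}\label{III}
\cL'+\frac12\|\nabla n\|^2+\frac14\int(p+n)q^2\le\alpha N\int\sigma|F|^2+C_\alpha N^2 .
\end{equation}

\medskip
Now let $\eta=1/(4C_1)$, where we may assume $C_1\ge1$, and let $\alpha=\eta/8$. We add \eqref{I}, $\eta$ times \eqref{II}, and $N^{-1}$ times \eqref{III}. The remaining terms are absorbed by means of
\[
C\int m|q|\le\frac18\int q^2+C'N,\qquad C\|\nabla n\|\le\frac1{4N}\|\nabla n\|^2+C'N .
\]
We conclude that
\[
\frac d{dt}\Big(\cS+\frac\eta2\|F\|^2+\frac\cL N\Big)+c\,\cD\le CN .
\]
We integrate this, and use \eqref{Sbd}, $0\le\cL\le CN^2$ and $\|F-\nabla V\|^2\le CN^{1/3}$. The proposition follows. \qed

\subsection{Global existence}

\begin{lem}\label{growth}
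Every solution satisfies $\cN(t)\le Ce^{C(t-t_0)}(1+\cN(t_0))$ for $t\ge t_0$.
\end{lem}

\begin{proof}
It suffices to prove $\cN\le C(1+\cN(t_0))$ on intervals $[t_0,t_1]$ of length at most some fixed $\tau\le1$. Let $M=\sup_{[t_0,t_1]}(\|p\|+\|n\|)$ and $N=\max\{N_0,N_\alpha,\cN(t_0),M\}$, where $\alpha$ is chosen below. Proposition \ref{entropy} gives $\sup\|\nabla V\|^2+\int\cD\,dt\le CN$, with $C$ independent of $\alpha$. Integrating \eqref{III}, we get
\[
M^2\le C\cN(t_0)^2+C(\alpha+C_\alpha\tau)N^2 .
\]
We choose first $\alpha$ and then $\tau$ so that the last term is at most $N^2/4$. Then $N\le C(1+\cN(t_0))$. Since $\cN\le CN$ on $[t_0,t_1]$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas \ref{growth} and \ref{Linf}, a solution on a subinterval of $[0,T]$ that starts at $0$ is bounded by a constant depending only on $T$ and the data. Hence Lemma \ref{local} extends it by a fixed amount of time. The extension is a solution because the densities are continuous in $L^2$. After finitely many steps we reach $T$, which is arbitrary.
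\end{proof}

\section{The high-density limit}\label{S5}

In this section we prove Theorem \ref{thm4}. Constants may now depend on $T$ and on the sequence, but not on $N$. Since \eqref{amb} has at most one solution, we may pass to subsequences freely. In particular we assume that the voltages converge. Problem \eqref{amb} is homogeneous of degree one, so we may also replace $N$ by a fixed multiple of itself. By Lemma \ref{growth} we can thus assume $\cN\le N$ on $[0,T]$.

A hat denotes division by $N$; for instance, $\hat n=n/N$ and $\hat\cD=\cD/N$. Proposition \ref{entropy} states that
\begin{equation}\label{Dhat}
\int_0^T\hat\cD\,dt\le C .
\end{equation}

\subsection{Compactness of the densities}

By \eqref{Dhat}, $\hat n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$, and hence in $L^{10/3}(\Om_T)$. Since $|q|^3\le(p+n)q^2$, we have
\[
\iint\hat q^2+|\hat q|^3\le C/N .
\]
By \eqref{Ef}, $\hat f\le C(\sqrt{\hat n}\,\sqrt{\hat\sigma}|F|+\hat n/y)$. So $\hat f$ is bounded in $L^{20/13}(\Om_T)$. It is important that $20/13>3/2$. Let $\bar f\ge0$ be the weak limit of $\hat f$.

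The two continuity equations give
\begin{equation}\label{sum}
\partial_t(\hat n+\theta\hat q)=k\theta\Delta\hat n-k\theta\nabla\cdot(\hat qE)+\hat f .
\end{equation}
Here $\hat qE\to0$ in $L^1(\Om_T)$, because \eqref{Ef} and \eqref{weights} imply
\[
\iint|\hat q||E|\le C\Big(\iint\hat\sigma|F|^2\Big)^{1/2}\Big(\iint|\hat q|\Big)^{1/2}+CN^{-1/2}N^{1/6}.
\]
The right side of \eqref{sum} is bounded in $L^1(0,T;H^{-3})$. By the Aubin--Lions--Simon lemma \cite{Si}, $\hat n+\theta\hat q$ is relatively compact in $L^2(0,T;H^{-1})$. Hence so is $\hat n$. Interpolating with the bounds above, we find a function $\rho\ge0$ such that
\begin{equation}\label{L3}
\hat n,\hat p\to\rho\ \text{ in }L^3(\Om_T),\qquad \hat n\rightharpoonup\rho\ \text{ in }L^2(0,T;H^1_0).
\end{equation}
Moreover $\|\hat q(0)\|_{H^{-1}}\le CN^{-1/2}$. So the limit of \eqref{sum} is
\begin{equation}\label{heat}
\partial_t\rho=k\theta\Delta\rho+\bar f,\qquad\rho(0)=\rho_0 .
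\end{equation}
Since $\bar f\in L^{3/2}$ and $\rho\in L^3$, we have $\rho\in C([0,T];L^2)$, and the energy identity holds for \eqref{heat}.

\begin{lem}\label{limit}
\begin{enumerate}[(i)]
\item For a.e.\ $t$ we have $\rho(t)\in W^{2,20/13}(\Om)\subset C(\overline\Om)$, and either $\rho(t)\equiv0$ or $\rho(t)>0$ in $\Om$.
\item For every compact interval $I\subset(0,T)$ we have $\hat n\to\rho$ strongly in $L^2(I;H^1_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The regularity in (i) is the $L^r$ theory of the heat equation \cite[Chapter IV]{LSU}. If $\rho(t)\not\equiv0$, then $\rho(s)\not\equiv0$ for some $s<t$. Hence $\rho(t)\ge e^{k\theta(t-s)\Delta}\rho(s)>0$.

For (ii), we multiply \eqref{L2} by $\zeta(t)/N^2$, where $0\le\zeta\in C_c^1(0,T)$. Using \eqref{L3} and the weak convergence of $\hat f$ in $L^{3/2}$, we get
\[
\limsup\iint\zeta|\nabla\hat n|^2\le\frac{1+k}k\iint\Big(\frac12\zeta'\rho^2+\zeta\bar f\rho\Big)=\iint\zeta|\nabla\rho|^2 .
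\]
The last equality is the energy identity for \eqref{heat}. Together with the weak convergence, this proves (ii).
\end{proof}

Let $\bar\sigma=\rho/\theta$ be the limit of $\hat\sigma$. By \eqref{zid} and \eqref{jid},
\[
\hat j=\hat\sigma F+\hat uz+\la\hat\sigma\nabla H+3\hat m\xi-k\theta\hat q\xi .
\]
We have $\|\hat m\xi\|\le CN^{-1/6}$ and $\|\hat q\xi\|\le CN^{-1/6}\hat\cD^{1/2}$. In the first three terms we replace one factor $\sqrt{\hat\sigma}$ or $\sqrt{\hat u}$ by its limit. This gives the decomposition
\begin{equation}\label{dec}
\hat j=\sqrt{\bar\sigma}\,g+e,\qquad g=\sqrt{\hat\sigma}\,(F+\la\nabla H)+\sqrt{\theta\hat u}\,z,
\end{equation}
where, for a.e.\ $t$,
\begin{equation}\label{ge}
\|g\|^2\le C(1+\hat\cD),\qquad
\|e\|_{4/3}\le C(1+\hat\cD)^{1/2}\Big(\|\hat p-\rho\|^{1/2}+\|\hat n-\rho\|^{1/2}+N^{-1/6}\Big).
\end{equation}
In particular, $g$ is bounded in $L^2(\Om_T)$, $e\to0$ in $L^{4/3}(\Om_T)$, and $\hat j$ is bounded in $L^{4/3}(\Om_T)$.

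Our goal is to prove that $\hat j\to0$ {\it strongly}. Weak convergence would not suffice, since an oscillating field also ionizes the gas.

\subsection{Relaxation of the field}

Let $\Pi=\nabla\Delta^{-1}\nabla\cdot$, where $\Delta^{-1}$ has Dirichlet boundary conditions. This is the orthogonal projection of $L^2(\Om)^d$ onto $\nabla H^1_0(\Om)$. It is bounded on $L^r(\Om)^d$ for $1<r<\infty$; see \cite{Sim}. The charge equation says that
\begin{equation}\label{ampere}
\partial_tF=-N\,\Pi\hat j .
\end{equation}
So the field evolves on the time scale $1/N$. On that scale the conductivity is frozen, and the current satisfies a linear equation up to a small error. From now on $r=5/4$.

\begin{lem}\label{relax}
$\Pi\hat j\to0$ in $L^r(\Om_T)$.
\end{lem}

\begin{proof}
Fix a compact interval $I\subset(0,T)$ and a number $M$. Let $I_M=\{t\in I:\|\bar\sigma(t)\|_\infty\le M\}$. By Lemma \ref{limit}(i), the measure of $(0,T)\setminus I_M$ can be made arbitrarily small. As $\Pi\hat j$ is bounded in $L^{4/3}(\Om_T)$, it suffices to prove the convergence in $L^r(I_M\times\Om)$.

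Fix $L>0$. For $0\le s\le L$, a subscript $s$ will mean evaluation at the time $t-(L-s)/N$. Thus $\hat j_L=\hat j(t)$. The coefficient $\bar\sigma$ is always evaluated at the time $t$. By \eqref{ampere},
\begin{equation}\label{Fs}
F_s-F_0=-\int_0^s\Pi\hat j_{s'}\,ds' ,
\end{equation}
which is bounded in $L^{4/3}(I\times\Om)$. Define
\[
Z_s=\hat j_s-\hat j_0-\bar\sigma\,(F_s-F_0).
\]
It is bounded in $L^{4/3}(I_M\times\Om)$, uniformly in $s$.

We claim that $Z_s\to0$ in $L^r(I_M\times\Om)$ for each $s$. At a point where $\hat\sigma_s\ge\hat\sigma_0$, we write
\[
\hat\sigma_sF_s-\hat\sigma_0F_0=\hat\sigma_0(F_s-F_0)+(\hat\sigma_s-\hat\sigma_0)F_s .
\]
At the other points we exchange the roles of $s$ and $0$. Then \eqref{jid} gives, in both cases,
\begin{align*}
|Z_s|\le{}&\big(|\hat\sigma_s-\bar\sigma|+|\hat\sigma_0-\bar\sigma|\big)|F_s-F_0|\\
&+2\big|\sqrt{\hat\sigma_s}-\sqrt{\hat\sigma_0}\big|\Big(\sqrt{\hat\sigma_s}|F_s|+\sqrt{\hat\sigma_0}|F_0|\Big)+|\hat Y_s-\hat Y_0| .
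\end{align*}
By \eqref{L3} and the continuity of translations, $\hat\sigma_s$ and $\hat\sigma_0$ both tend to $\bar\sigma$ in $L^3(I\times\Om)$. So each of the first two terms is the product of a factor that tends to zero in measure and a factor that is bounded in $L^1$. By Lemma \ref{limit}(ii) and Hardy's inequality, $\hat Y$ converges strongly in $L^2$ on compact time intervals. So the third term tends to zero in $L^2$. Thus $Z_s\to0$ in measure, and the claim follows from the bound in $L^{4/3}$.

For fixed $t\in I_M$, the function $J(s)=\hat j_s-Z_s$ satisfies
\[
J'=-\bar\sigma\Pi(J+Z_s),\qquad J(0)=\hat j_0,
\]
by \eqref{Fs}. The operator $\bar\sigma\Pi$ is bounded on $L^r(\Om)^d$ with norm at most $CM$. Duhamel's formula gives
\[
\hat j(t)=e^{-L\bar\sigma\Pi}\hat j_0+Z_L-\int_0^Le^{-(L-s)\bar\sigma\Pi}\,\bar\sigma\Pi Z_s\,ds .
\]
The last two terms tend to zero in $L^r(I_M\times\Om)$, by the claim and dominated convergence. By \eqref{dec} and the continuity of translations, $\hat j_0-\sqrt{\bar\sigma}\,g_0$ also tends to zero in this space.

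Now $B=\sqrt{\bar\sigma}\,\Pi\sqrt{\bar\sigma}$ is a bounded nonnegative self-adjoint operator on $L^2(\Om)^d$. The exponential series shows that $e^{-L\bar\sigma\Pi}\sqrt{\bar\sigma}=\sqrt{\bar\sigma}\,e^{-LB}$. By the spectral theorem,
\[
\big\|\Pi\sqrt{\bar\sigma}\,e^{-LB}g_0\big\|^2=\langle Be^{-2LB}g_0,g_0\rangle\le L^{-1}\|g_0\|^2 .
\]
Therefore $\limsup\|\Pi\hat j\|_{L^r(I_M\times\Om)}\le CL^{-1/2}$, where $C$ is independent of $L$. We let $L\to\infty$.
\end{proof}

\subsection{Vanishing of the current}

The voltage is eliminated by the following Liouville property. It says that the electrodes have zero capacity for a conductivity that vanishes linearly.

\begin{lem}\label{liouville}
Let $\varrho\in W^{2,1}(\Om)\cap C(\overline\Om)$ be positive in $\Om$ and zero on $\partial\Om$. If $\Psi\in H^1_{loc}(\Om)$ satisfies $\nabla\cdot(\varrho\nabla\Psi)=0$ and $\int\varrho|\nabla\Psi|^2<\infty$, then $\Psi$ is constant.
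\end{lem}

\begin{proof}
The traces of $\nabla\varrho$ on the surfaces parallel to $\partial\Om$ are bounded in $L^1$. Hence $\int_{\{y<s\}}\varrho\le Cs^2$. Let $\zeta$ be $0$ for $y\le\eta^2$, be $1$ for $y\ge\eta$, and be affine in $\log y$ in between. Summing over dyadic layers, we get
\[
\int\varrho|\nabla\zeta|^2\le\frac C{\log^2\eta}\int_{\{\eta^2<y<\eta\}}\frac\varrho{y^2}\le\frac C{|\log\eta|}.
\]
Let $T_l(s)=\max(-l,\min(s,l))$. We test the equation with $\zeta\,T_l(\Psi)$ and obtain
\[
\int\zeta\varrho|\nabla T_l(\Psi)|^2\le l\,\Big(\int\varrho|\nabla\Psi|^2\Big)^{1/2}\Big(\int\varrho|\nabla\zeta|^2\Big)^{1/2}.
\]
We let $\eta\to0$ and then $l\to\infty$.
\end{proof}

By Lemmas \ref{limit} and \ref{relax}, after passing to a subsequence we may assume that a.e.\ $t$ has the following properties. The conclusion of Lemma \ref{limit}(i) holds at $t$, and
\begin{equation}\label{good}
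\hat n(t)\to\rho(t)\ \text{in }H^1_0,\qquad \hat p(t)\to\rho(t)\ \text{in }L^2,\qquad \Pi\hat j(t)\to0\ \text{in }L^r .
\end{equation}

\begin{lem}\label{fixed}
Fix such a time $t$. Along any subsequence for which $\hat\cD(t)$ is bounded, we have $\|\hat j(t)\|_1\to0$ and $\|\nabla V(t)\|^2/N\to0$.
\end{lem}

\begin{proof}
We omit $t$, and we are again free to extract subsequences. By \eqref{dec} and \eqref{ge}, $\hat j$ converges weakly in $L^{4/3}(\Om)$ to $\bar j=\sqrt{\bar\sigma}\,\bar g$, where $\bar g\in L^2(\Om)^d$. Since $\nabla\cdot\hat j=\nabla\cdot\Pi\hat j$, we have $\nabla\cdot\bar j=0$. If $\rho\equiv0$, then $\hat j=e\to0$. So assume that $\rho>0$ in $\Om$.

{\it First we truncate the potential.} This is needed because $E$ is not controlled where $\hat n$ is small. Let $U\Subset\Om$ be a smooth connected subdomain, and let $2c_0=\min_{\overline U}\rho$. Take a Lipschitz function $0\le\chi\le1$ that vanishes on $[0,c_0/2]$ and equals $1$ on $[c_0,\infty)$. By \eqref{good}, the measure of $U\cap\{\hat n\le c_0\}$ tends to zero, and $|\nabla\hat n|^2$ is equi-integrable. Therefore $\nabla\chi(\hat n)\to0$ in $L^2(U)$.

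Choose numbers $l_N\to\infty$ such that $l_N\|\nabla\chi(\hat n)\|_{L^2(U)}\le1$. Let $\mu_N$ be a median of $\Phi$ on $U$, and define
\[
\psi_N=\chi(\hat n)\,T_{l_N}(\Phi-\mu_N).
\]
On $U$ we have $|E|\le|F|+C_U$. So the bound on $\int\hat\sigma|F|^2$ shows that $\chi(\hat n)E$ is bounded in $L^2(U)$. Hence so is $\nabla\psi_N$. Since $0$ is a median of $\psi_N$, Poincar\'e's inequality shows that $\psi_N$ is bounded in $H^1(U)$. Let $\psi$ be its weak limit.

The set where $\hat n>c_0$ and $|\Phi-\mu_N|\ge l_N$ has measure at most $C/l_N^2$, because $|\psi_N|=l_N$ there. Thus $\nabla\psi_N=E$ outside a subset of $U$ whose measure tends to zero. Recalling that $\hat j=\hat\sigma E+\nabla\hat n$, we see that
\[
R_N:=\hat j-\bar\sigma\nabla\psi_N-\nabla\rho
\]
tends to zero in measure on $U$. It is bounded in $L^{4/3}(U)$, so it tends to zero in $L^r(U)$. In particular,
\begin{equation}\label{jbar}
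\bar j=\bar\sigma\nabla\psi+\nabla\rho=\bar\sigma\nabla(\psi+\theta\log\rho)\quad\text{in }U .
\end{equation}

{\it Next we show that the convergence is strong.} We have
\[
\nabla\cdot\big(\bar\sigma\nabla(\psi_N-\psi)\big)=\nabla\cdot(\Pi\hat j-R_N)\quad\text{in }U .
\]
The coefficient $\bar\sigma$ is continuous and positive on $\overline U$. The interior $W^{1,r}$ estimate for such equations \cite{Sim} gives, for $U'\Subset U$,
\[
\|\nabla(\psi_N-\psi)\|_{L^r(U')}\le C\big(\|\Pi\hat j-R_N\|_{L^r(U)}+\|\psi_N-\psi\|_{L^r(U)}\big)\to0 .
\]
Therefore $\hat j\to\bar j$ in $L^r(U')$. Since $U$ and $U'$ are arbitrary and $\hat j$ is bounded in $L^{4/3}(\Om)$, we have $\hat j\to\bar j$ in $L^1(\Om)$.

{\it Now we identify the limit.} We exhaust $\Om$ by connected sets $U$ and adjust the additive constants in \eqref{jbar}. This produces $\Psi\in H^1_{loc}(\Om)$ with $\bar j=\bar\sigma\nabla\Psi$. Moreover $\int\bar\sigma|\nabla\Psi|^2=\|\bar g\|^2<\infty$. Lemma \ref{liouville} gives $\bar j=0$.

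{\it It remains to treat $V$.} Here we do not assume $\rho>0$. The functions $W_N=N^{-1/2}V$ are bounded in $H^2\cap H^1_0$, since $\|q\|^2\le CN$. They converge weakly in $H^2$, and strongly in $W^{1,4}$, to some $W$. For $U\Subset\Om$,
\[
\int_U|\Delta W_N||\nabla W_N|^2\le C_UN^{-3/2}\int\sigma(|F|^2+1)\le C_UN^{-1/2}.
\]
Hence $|\nabla W|^2\Delta W=0$ a.e. But $\Delta W=0$ a.e.\ on the set $\{\nabla W=0\}$ as well. So $W$ is harmonic, and $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $X_N(t)=\|\hat j(t)\|_1+\|\nabla V(t)\|^2/N$. For each $M$, Lemma \ref{fixed} shows that $X_N\mathbf 1_{\{\hat\cD\le M\}}\to0$ a.e.\ in $(0,T)$. By \eqref{Dhat}, the set $\{\hat\cD>M\}$ has measure at most $C/M$. Hence $X_N\to0$ in measure. As $X_N$ is bounded in $L^{4/3}(0,T)$, it tends to zero in $L^1(0,T)$.

We still have to identify $\bar f$. On the set $\{\rho>0\}$,
\[
E=\frac{\hat j-\nabla\hat n}{\hat\sigma}\to-\theta\frac{\nabla\rho}\rho
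\]
in measure. So $\hat f=\hat nh(|E|)\to\Gamma(\rho,\nabla\rho)$ in measure there. On the set $\{\rho=0\}$ we have $\nabla\rho=0$ a.e. There $\hat f\le a\hat\sigma|E|\le a(|\hat j|+|\nabla\hat n|)\to0$ in measure. Thus $\bar f=\Gamma(\rho,\nabla\rho)$, and \eqref{heat} is \eqref{amb}.
\end{proof}

\section{Behavior for large time}\label{S6}

\subsection{Saturation}

\begin{lem}\label{decay}
Every nonnegative solution of \eqref{amb} satisfies $\|\rho(t)\|\le Ce^{-ct}\|\rho_0\|$ for $t\ge1$.
\end{lem}

\begin{proof}
Since $0\le\Gamma(\rho,v)\le a\theta|v|$, we can write $\partial_t\rho=k\theta\Delta\rho+\mathbf b\cdot\nabla\rho$ with $|\mathbf b|\le a\theta$. Hence $\|\rho(1)\|_\infty\le C\|\rho_0\|$. Let $\mu=1+a/k$ and $\phi=C_0-e^{\mu x_1}$, where $C_0$ is so large that $\phi\ge1$ on $\Om$. Then
\[
k\theta\Delta\phi+a\theta|\nabla\phi|=-k\theta\mu e^{\mu x_1}\le-c\phi\quad\text{in }\Om .
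\]
By the comparison principle, $\rho(t)\le\|\rho(1)\|_\infty e^{-c(t-1)}\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{decay} we can fix $T\ge2$ such that $\|\rho(t)\|\le\frac18$ on $[T-1,T]$ whenever $\|\rho_0\|\le1$. We claim that there is $M_*$ with the following property. If a global solution has $\cN(0)\ge M_*$, then $\cN(t)\le\frac12\cN(0)$ for some $t\in[T-1,T]$.

Suppose not. Then there are solutions, with voltages in $[0,\Lambda]$, such that $N:=\cN(0)\to\infty$ and $\cN>N/2$ on $[T-1,T]$. Along a subsequence $n(0)/N\rightharpoonup\rho_0$, where $\|\rho_0\|\le1$. Theorem \ref{thm4} yields the contradiction
\[
\frac12\le\frac1N\int_{T-1}^T\cN\,dt\to2\int_{T-1}^T\|\rho\|\,dt\le\frac14 .
\]

The problem is invariant under translations in time. Put $t_0=0$. If $\cN(t_i)\ge M_*$, let $t_{i+1}\in[t_i+1,t_i+T]$ be a time given by the claim. Otherwise let $t_{i+1}=t_i+1$. By Lemma \ref{growth},
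\[
\cN(t_{i+1})\le\max\{\tfrac12\cN(t_i),C\},\qquad \cN\le C(1+\cN(t_i))\ \text{ on }[t_i,t_{i+1}].
\]
Since $i\le t_i\le iT$, this proves \eqref{abs1}. Then \eqref{abs2} follows from Lemma \ref{Linf}.
\end{proof}

\subsection{Self-sustained discharge for $\kappa<0$}

In the last two subsections $\la$ is fixed, and the constants may depend on it. We write $h_0=h(\la|\nabla H|)$. Since $h$ is Lipschitz, $|h(|E|)-h_0|\le C|\nabla V|$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\varphi_1>0$ be the first eigenfunction of $A$, and let $\psi=e^{\la H/2}\varphi_1$. Then
\[
\Delta\psi-\la\nabla H\cdot\nabla\psi=-(\kappa+h_0)\psi .
\]
Choose $\eta\in(0,1)$ with $\eta\sup h_0\le|\kappa|/4$, and put $\varphi=\psi^{1+\eta}$. The extra power allows us to absorb the drift $\nabla V$ up to the boundary. Indeed,
\begin{align*}
\Delta\varphi-E\cdot\nabla\varphi+h(|E|)\varphi
&=\big[h(|E|)-(1+\eta)(\kappa+h_0)\big]\varphi\\
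&\qquad+(1+\eta)\big[\eta\psi^{\eta-1}|\nabla\psi|^2-\psi^\eta\nabla V\cdot\nabla\psi\big]\\
&\ge\Big[\tfrac34|\kappa|-C|\nabla V|-\tfrac{1+\eta}{4\eta}|\nabla V|^2\Big]\varphi .
\end{align*}
We have $\varphi\in H^1_0\cap W^{2,1}$, and $n$ is bounded. So we may test the electron equation with $\varphi$. For $\mathcal M(t)=\int n\varphi$ we obtain
\begin{equation}\label{M}
\mathcal M'\ge\Big(\tfrac34|\kappa|-C\|\nabla V\|_\infty-C\|\nabla V\|_\infty^2\Big)\mathcal M .
\end{equation}
In particular $\mathcal M(t)>0$ for all $t$. Let $t_1$ be a time after which \eqref{abs2} holds. There are constants $C_2,\alpha>0$, independent of the solution, such that for $t\ge t_1$
\begin{equation}\label{M2}
\mathcal M'\ge-C_2\mathcal M\ \text{ always},\qquad \mathcal M'\ge\tfrac12|\kappa|\mathcal M\ \text{ whenever }\|\nabla V\|_\infty\le\alpha .
\end{equation}

We claim that there are $\ve_1>0$ and $T_1>1$, independent of the solution, such that $\|\nabla V(t)\|_\infty\le\alpha$ if $\mathcal M\le\ve_1$ on $[t-T_1,t]\subset[t_1,\infty)$. Indeed, on that interval we have, for every $s>0$,
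\[
\|n\|^2\le K^2|\{\varphi<s\}|+K\ve_1/s .
\]
So \eqref{smooth} gives $n,f\le o(1)$ on $[t-T_1+1,t]$, where $o(1)\to0$ as $\ve_1\to0$. Lemma \ref{ion} then gives $\|p(t)\|_\infty\le o(1)+1/(k(T_1-1))$. Since $\|\nabla V\|_\infty\le C\|q\|_\infty$, the claim follows.

If $\mathcal M$ stayed below $\ve_1$ after $t_1$, it would grow exponentially by \eqref{M2}. So $\mathcal M(t_2)\ge\ve_1$ for some $t_2\ge t_1$. Consider any later excursion of $\mathcal M$ below $\ve_1$. During its first $T_1$ units of time, $\mathcal M$ decreases at most at the exponential rate $C_2$. Afterwards it increases. Therefore
\begin{equation}\label{lower}
\mathcal M(t)\ge\ve_1e^{-C_2T_1}\quad\text{for }t\ge t_2 .
\end{equation}

Finally, $n$ solves $\partial_tn=\Delta n+E\cdot\nabla n+(q+h(|E|))n$. For $t\ge t_1$ the coefficients are bounded independently of the solution. By \cite[Chapter IV]{LSU}, for $t\ge t_2+2$ the function $n$ is uniformly bounded in $W^{2,1}_s((t-1,t)\times\Om)$ for every $s<\infty$. Hence $n$ and $\nabla n$ are uniformly H\"older continuous there. This gives the upper bound in the theorem.

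If no $\ve$ gave the lower bound for all solutions and all $t\ge t_2+2$, then a sequence of time translates would converge, together with its gradients, on $[-1,0]\times\overline\Om$. The limit would be a nonnegative strong solution of a linear parabolic equation with bounded coefficients. By \eqref{lower} it would not vanish identically at any time. At $t=0$ it would either vanish at an interior point or have zero normal derivative at a boundary point. This contradicts the strong maximum principle or Hopf's lemma.
\end{proof}

\subsection{Extinction for $\kappa>0$}

\begin{proof}[Proof of Proposition \ref{pro1}]
As in \cite{SS3}, let $R=ne^{\la H/2}$. Testing the electron equation with $ne^{\la H}$ and using $\Delta H=0$, we get
\[
\frac12\frac d{dt}\|R\|^2+\langle AR,R\rangle\le C\|\nabla V\|_\infty\|R\|_{H^1}^2 .
\]
Since $\kappa>0$, we have $\langle AR,R\rangle\ge c\|R\|_{H^1}^2$. So there is $\alpha>0$ such that $\|n\|$ decays exponentially as long as $\|\nabla V\|_\infty\le\alpha$.

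Let the data be bounded by $\ve\le1$. During that time \eqref{smooth} gives $n,f\le C\ve e^{-ct}$, and Lemma \ref{ion} gives $p\le C\sqrt\ve$. Hence $\|\nabla V\|_\infty\le C\sqrt\ve$, which is less than $\alpha$ if $\ve$ is small. By continuity, these bounds hold for all time. Applying Lemma \ref{ion} on $[t/2,t]$, we conclude that $\|p(t)\|_\infty\le Ce^{-ct/4}+2/(kt)$.
\end{proof}

\end{document}
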